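\documentclass[aps,prl,twocolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\title{Exact laws of slow and fast scrambling for spins in an optical cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Semiclassical simulations by Marino and Rey suggested that cavity-coupled spins scramble fast only if their exchange couplings are non-separable and the initial state lies near the equator of the Bloch sphere. We prove a corrected form of this statement for the quantum model of $N$ spins of length $L$. For all $N$, $L$ and $t$, the out-of-time order correlation (OTOC) is at most a constant times $(1+|t|/\sqrt N)^4$. For even $N$ and any fixed latitude off the equator, it stays bounded at all times, uniformly in $L$. Fast growth occurs within $L^{-1/2}$ of the equator, at times $t=\tau\sqrt{NL}$, where we obtain the exact large-$L$ limit for even $N$. In this limit the mean absolute commutator grows at most as $\tau^2$ for separable couplings, and as $e^{\Theta(\tau^2)}$ for the ring cavity. No higher moment makes this distinction: all of them, including the OTOC, grow as $e^{\Theta(\tau^2)}$ in the single-mode cavity too.
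\end{abstract}

\maketitle

\emph{Introduction ---} The growth of the commutator of two operators at different times measures how quickly a quantum system scrambles information~\cite{larkin,sekino,mss}. Atoms in optical cavities are a natural setting for its study, because photons mediate tunable interactions between all pairs of spins~\cite{swingle,norcia}. A single mode produces separable couplings, $V_{ij}=V_iV_j$, and several modes produce non-separable ones.

Marino and Rey~\cite{mr} proposed that this difference, together with the initial state, decides between slow and fast scrambling. From classical trajectories on $55$ sites they fitted OTOCs growing as $t^{5/2}$ near the poles, as $t^{9/2}$ on the equator for separable couplings, and exponentially for a ring cavity beyond a polar angle $\vartheta_c\simeq0.44\pi$.

Later work has clarified parts of this picture. The separable model is of Gaudin type and integrable~\cite{skrypnyk,bentsen}. Integrability does not imply slow growth, however, since saddle points can make an OTOC exponential~\cite{xu}. Qi, Scaffidi and Cao~\cite{qi} even found $e^{ct^2}$ growth for an integrable collective spin with Gaussian fluctuations. Other moments of the commutator~\cite{pk} and its logarithm~\cite{trunin} have been studied as finer probes. Rigorous results include a $\sqrt N$ lower bound on the scrambling time at infinite temperature~\cite{yin} and the fixed-time limit of OTOCs for mean-field bosons~\cite{lemm}. The role of the initial state in long-range XY models was recently examined numerically and by linear stability analysis~\cite{kuriyattil}. To our knowledge, the dichotomy of Ref.~\cite{mr} has not been derived for either the classical or the quantum model.

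In this work we derive it from the quantum Hamiltonian (see Table~\ref{tab}). Separability and latitude do control the growth law, with three corrections. The time unit of fast growth diverges as $\sqrt L$. The critical angle is replaced by a window that closes as $L^{-1/2}$. Finally, separability is detected by the first absolute moment of the commutator, and not by its square. Complete proofs are in the Supplemental Material (SM).\\

\begin{table}[b]
\caption{Results for the two cavities of Eq.~\eqref{two}. The first row holds for all $N\ge3$. The others are for even $N\ge8$, and the last two refer to the limit~\eqref{limit}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{llcc}
State & Quantity & Separable & Ring\\ \hline
any $\theta$ & $\mathcal C_{ij}$ & \multicolumn{2}{c}{$\le c_0(1+|t|/\sqrt N)^4$}\\
$\theta\neq\pi/2$ & $\overline{\mathcal C}$ & \multicolumn{2}{c}{$\le c_0/\cos^4\theta$}\\
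$\cos\theta=\zeta/\sqrt L$ & $\Phi_1$ & $O(\tau^2)$ & $e^{\Theta(\tau^2)}$\\
$\cos\theta=\zeta/\sqrt L$ & $\Phi_p$, $p>1$ & $e^{\Theta(\tau^2)}$ & $e^{\Theta(\tau^2)}$
\end{tabular}
\end{ruledtabular}
\end{table}

\emph{The model ---} We take $N$ spins of any length $L\ge1/2$, with
\begin{equation}\label{model}
H=\frac1{NL}\sum_{i,j=1}^NV_{ij}J_i^+J_j^-,\qquad V_{ij}=f_i\cdot f_j .
\end{equation}
The real vector $f_j$ lists the amplitudes of the cavity modes at site $j$. The number of modes is arbitrary, and we assume
\begin{equation}\label{dark}
|f_j|\le1,\qquad \sum_jf_j=0 .
\end{equation}
The couplings are separable when the $f_j$ are scalars. The single-mode and ring cavities of Ref.~\cite{mr} are, respectively,
\begin{equation}\label{two}
f_j=\cos\phi_j,\qquad f_j=(\cos\phi_j,\sin\phi_j).
\end{equation}
There $N=F_M$ is a Fibonacci number and $\phi_j=2\pi jF_{M-1}/F_M$. Consecutive Fibonacci numbers are coprime, so a relabelling of the sites gives $\phi_j=2\pi j/N$. We use this form for every $N\ge3$.

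We call the couplings \emph{paired} if the sites split into pairs $(j,j')$ with $f_{j'}=-f_j$. Both cavities in Eq.~\eqref{two} are paired for even $N$, which includes the Fibonacci sizes $8,34,144,\dots$

As in Ref.~\cite{mr}, the initial state $\psi$ is a product of coherent states pointing along $(\sin\theta,0,\cos\theta)$.\\

\emph{Out-of-time order correlations ---} We consider
\begin{equation}\label{otoc}
\mathcal C_{ij}(t)=\frac1{L^2}\big\|[J_i^z(t),J_j^z]\psi\big\|^2
\end{equation}
and its site average $\overline{\mathcal C}=N^{-2}\sum_{ij}\mathcal C_{ij}$. With this normalisation, the classical counterpart of $\mathcal C_{ii}$ is the squared Poisson bracket computed in Ref.~\cite{mr}. Full scrambling corresponds to $\mathcal C_{ij}\sim L^2$. For a chosen site, labelled $1$, we also use the moments
\begin{equation}
\mathcal C^{(p)}(t)=\frac1{L^p}\Big\langle\big|[J_1^z(t),J_1^z]\big|^p\Big\rangle ,
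\end{equation}
so that $\mathcal C^{(2)}=\mathcal C_{11}$.\\

\emph{Slow scrambling ---} The first result involves no limit.

\textbf{Theorem 1.} \emph{There is a numerical constant $c_0$ such that the following bounds hold for all $N$, $L$, $\theta$ and $t$.}

\emph{(a) For all couplings obeying Eq.~\eqref{dark} and all $i,j$,}
\begin{equation}\label{quartic}
\mathcal C_{ij}(t)\le c_0\big(1+|t|/\sqrt N\big)^4 .
\end{equation}

\emph{(b) For paired couplings,}
\begin{equation}\label{frozen}
\overline{\mathcal C}(t)\le c_0/\cos^4\theta .
\end{equation}

\emph{(c) For the cavities~\eqref{two} with odd $N$, Eq.~\eqref{frozen} holds with an extra factor $(1+|t|/N^{3/2})^4$ on the right.}

The bound~\eqref{quartic} comes from energy conservation. By Eq.~\eqref{dark} the initial state has no mean cavity field, and its energy is of order one. Since $H$ is a sum of squares of the fields, they remain of order $(NL)^{-1/2}$ at all times. Full scrambling therefore takes a time at least of order $\sqrt{NL}$. Moreover, neither $t^{9/2}$ nor an exponential with a fixed rate can describe the quantum OTOC over a time interval that grows without bound with $L$.

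The bound~\eqref{frozen} comes from further conservation laws. Define
\begin{equation}\label{pair}
\begin{split}
\bK_j&=\bJ_j+\bJ'_j,\qquad \bD_j=\bJ_j-\bJ'_j,\\
\bJ'_j&=(-J^x_{j'},-J^y_{j'},J^z_{j'}).
\end{split}
\end{equation}
For paired couplings $H$ depends only on the pair spins $\bK_j$, so each $\bK_j^2$ is conserved. The total magnetisation is conserved too, and hence so is
\begin{equation}\label{Q}
Q=\sum_j(\bK_j-2L\cos\theta\,\hat z)^2 .
\end{equation}
This pins every pair spin near $2L\cos\theta\,\hat z$, as in the energy--Casimir method~\cite{holm}. The identity $\bD_j\cdot\bK_j=0$ then pins each $J_j^z$. As a result, $\overline{\mathcal C}\sim L^2$ is possible only if $|\cos\theta|=O(L^{-1/2})$, however long one waits.\\

\emph{Fast scrambling ---} We now enter this window. Fix paired couplings, choose one site $l=1,\dots,N/2$ from each pair, and set
\begin{equation}
\cos\theta=\zeta/\sqrt L,\qquad t=\tau\sqrt{NL},
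\end{equation}
with $\zeta$ and $\tau\ge0$ fixed. The pair spins have length of order $\sqrt L$. As for a single collective spin at infinite temperature~\cite{liu,qi}, their fluctuations become classical variables with nonlinear dynamics. The limits of $\bk_l=2\bK_l/\sqrt{NL}$ and $\bn=\bJ_1/L$ obey
\begin{equation}\label{flow}
\begin{split}
\dot\bk_l&=\bb_l\times\bk_l,\qquad\dot\bn=\bb_1\times\bn,\\
\bb_l&=\sum_{j=1}^{N/2}V_{lj}\bk_j^\perp ,
\end{split}
\end{equation}
where $\perp$ is the projection on the $xy$ plane. Initially $\bn=\hat x$ and $k_l^x=0$. The $k_l^y$ and $k_l^z$ are independent Gaussians of variance $4/N$, with means $0$ and $4\zeta/\sqrt N$.

\textbf{Theorem 2.} \emph{For paired couplings and every $p>0$,}
\begin{equation}\label{limit}
\lim_{L\to\infty}\Big(\frac N{4L}\Big)^{p/2}\mathcal C^{(p)}
=\mathbb E\left|\frac{\partial n^z(\tau)}{\partial k_1^y(0)}\right|^p\equiv\Phi_p(\tau).
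\end{equation}

To state the growth law of $\Phi_p$, suppose that the sites can be labelled so that
\begin{equation}\label{cond1}
V_{12}>0,\qquad V_{12}\ne V_{11}.
\end{equation}
Put $a_\pm=|f_1\pm f_2|^2/2$, $d=(V_{11}-V_{22})/2$ and $\lambda=\sqrt{2V_{12}a_-}$. A third pair then defines $\Omega\ge0$ and $\Delta$ by
\begin{equation}\label{OD}
\begin{split}
\Omega^2&=\frac{(V_{13}+V_{23})^2a_-+2V_{12}d^2}{a_+\lambda^2},\\
\Delta&=\frac{V_{13}-V_{23}}\lambda .
\end{split}
\end{equation}

\textbf{Theorem 3.} \emph{Let the couplings be paired. The constants $c,C>0$ below may depend on $N$, the couplings, $\zeta$ and $p$.}

\emph{(a) For all separable couplings and all $\tau\ge0$,}
\begin{equation}\label{slow}
\Phi_1(\tau)\le C(1+\tau)^2 .
\end{equation}

\emph{(b) Suppose that Eq.~\eqref{cond1} holds and that}
\begin{equation}\label{cond2}
\Omega\Delta\ne0,\qquad\Omega^2-\Delta^2\notin\{1,9,25,\dots\}.
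\end{equation}
\emph{Then the flow of the $\bk_l$, modulo rotations about $\hat z$, contains a Smale horseshoe. For $p=1$ and all large $\tau$,}
\begin{equation}\label{fast}
e^{c\tau^2}\le\Phi_p(\tau)\le e^{C\tau^2}.
\end{equation}

\emph{(c) For $p>1$, Eq.~\eqref{cond1} alone implies Eq.~\eqref{fast} for all large $\tau$.}

Condition~\eqref{cond2} has an optical meaning. When pairs $1$ and $2$ move along a separatrix, pair $3$ sees a $\mathrm{sech}$ pulse of amplitude $\Omega$ with a $\tanh$ chirp of amplitude $\Delta$. Chaos follows if this pulse leaves it partially inverted. For scalar $f_j$, Eq.~\eqref{OD} gives $\Omega^2-\Delta^2=1$ identically. This is the Allen--Eberly condition for complete inversion~\cite{allen}.

For the ring, let $\alpha=\pi/N$ and shift all angles so that site $1$ and its two neighbours sit at $\phi_{1,2,3}=\alpha,-\alpha,3\alpha$. Then $V_{12}=\cos2\alpha$ and
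\begin{equation}
(\Omega,\Delta)=\frac{(\cos3\alpha,\sin3\alpha)}{\sqrt{\cos2\alpha}} ,
\end{equation}
so $\Omega^2-\Delta^2=4\cos^22\alpha-3<1$. Part (b) therefore applies to every site of the ring, for every even $N\ge8$. It also applies to almost every paired coupling with two or more modes, including disordered ones. Indeed $\Omega^2-\Delta^2$ and $\Omega^2\Delta^2$ are non-constant rational functions of $f_1,f_2,f_3$, so their level sets have measure zero.

Parts (a) and (b) are the dichotomy between slow and fast scrambling. The first moment measures the length of an evolving curve, whose growth is tied to topological entropy~\cite{yomdin}. Part (c) shows that no higher moment will do. It applies to every site with $f_1\ne0$ in the single-mode cavity with even $N\ge8$. The growth there comes from rare trajectories near a saddle, by the mechanism of Refs.~\cite{xu,qi}. The square in the exponent also arises as in Ref.~\cite{qi}: a fluctuation of size $\mu$ has probability $e^{-O(\mu^2)}$ and speeds up the motion by a factor $\mu$.\\

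\emph{Fidelity OTOCs ---} For small rotations, the fidelity OTOC measures the variance of $J_i^z(t)$~\cite{lewis}. Reference~\cite{mr} proposed the exponential growth of this variance as an accessible signature. The proof of Theorem 1 gives, for all couplings obeying Eq.~\eqref{dark},
\begin{equation}\label{var}
\mathrm{Var}\,J_i^z(t)\le c_0L\big(1+|t|/\sqrt N\big)^2 ,
\end{equation}
so the growth is at most quadratic. In the equatorial window, the proof of Theorem 2 gives $L^{-2}\,\mathrm{Var}\,J_1^z\to\mathrm{Var}\,n^z(\tau)$. By Eq.~\eqref{flow} this limit is $\tau^2+O(\tau^3)$ for the ring. Equation~\eqref{var} is thus attained up to a constant.\\

\emph{Perspectives ---} We have shown that the simulator has a sharp distinction between algebraic and super-exponential scrambling, and we have located it in time, in latitude and in the order of the moment.

Several questions remain open. Theorems 2 and 3 require pairing, so only Theorem 1 covers the odd sizes $N=55$ and $89$ simulated in Ref.~\cite{mr}. Pairing can be imposed on any lattice by placing two ensembles with opposite couplings on each site. The law~\eqref{fast} takes $L\to\infty$ before $\tau\to\infty$, and does not determine the saturation time at finite $L$. We have not tracked how its constants depend on $N$, nor shown that typical trajectories have a positive Lyapunov exponent. Finally, it would be useful to find an echo protocol that measures $\mathcal C^{(1)}$ directly.

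\clearpage
\onecolumngrid

\section*{Supplemental Material}

\subsection*{Bounds at all times: proof of Theorem 1}

In this subsection $\lesssim$ hides numerical constants only. We write $\varphi_t=e^{-\ii Ht}\varphi$, $W=(H+2)^{1/2}$ and $Z_i=J_i^z-L\cos\theta$.

\emph{Cavity fields.} Let $\mathcal A=\sum_jf_jJ_j^-$, so that $H=\mathcal A^\dagger\cdot\mathcal A/NL$. For a real vector $v$ let $B(v)=v\cdot\mathcal A/NL$. The Cauchy--Schwarz inequality gives $B^\dagger B\le|v|^2H/NL$. Also $[B,B^\dagger]=-2(NL)^{-2}\sum_j(v\cdot f_j)^2J_j^z\le2|v|^2/NL$. Hence $\|B\varphi\|$ and $\|B^\dagger\varphi\|$ are at most $|v|(NL)^{-1/2}\|W\varphi\|$.

A spin component has norm $\lesssim L$, and its commutator with $B(v)$ has norm $\lesssim|v|/N$. Let $G$ be the product, in either order, of a spin component with $B(v)$ or $B(v)^\dagger$, and let $J$ be any spin component. Then
\begin{equation}\label{field}
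\|G\varphi\|\lesssim|v|\sqrt{L/N}\,\|W\varphi\|,\qquad
\|[J,G]\varphi\|\lesssim|v|\,\frac L{\sqrt N}\,\|W\varphi\| .
\end{equation}
This applies to $[H,J_i^-]=2J_i^zB(f_i)$, to its adjoint, and to $[H,J_i^z]=B(f_i)^\dagger J_i^--J_i^+B(f_i)$.

\emph{Initial moments.} Represent each spin by $2L$ atoms of spin $1/2$ in a product state. A \emph{fluctuation} $J_j^a-\langle J_j^a\rangle$ is a sum of centred one-atom operators of norm at most one. A product of $q$ such one-atom operators has zero mean unless each atom in it occurs at least twice. Among $n$ atoms, the number of these $q$-tuples is at most
\begin{equation}\label{count}
\sum_{s\le q/2}\binom ns s^q\le(Cnq)^{q/2},
\end{equation}
with $C$ numerical. By Eq.~\eqref{dark}, $H$ is unchanged when $J_j^\pm$ are replaced by their fluctuations. If $X$ is a signed sum of at most two fluctuations, we obtain
\begin{equation}\label{init}
\|W^4\psi\|\lesssim1,\qquad\|X\psi\|\lesssim\sqrt L,\qquad\|X^2\psi\|\lesssim L,\qquad\|XW^2\psi\|\lesssim\sqrt L .
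\end{equation}
For the last bound, a non-zero term of $\langle HX^2H\rangle$ involves at most three atoms, one of which belongs to the sites of $X$. There are $\lesssim L(NL)^2$ such terms, each of size $\lesssim(NL)^{-2}$.

\medskip
\textbf{Lemma.} \emph{Let $X_1,\dots,X_m$ be Hermitian signed sums of at most two fluctuations, with each site occurring in at most six of them, and let $Q=\sum_\alpha X_\alpha^2$. Let $I$ be a set of at most $m$ sites with $\sum_{i\in I}Z_i^2\le\kappa Q$, where $\kappa\ge1$. Suppose that}
\begin{equation}\label{hyp}
\begin{gathered}
\ii[H,Q]=\sum_\alpha(G_\alpha^\dagger X_\alpha+X_\alpha G_\alpha),\\
\|G_\alpha\varphi\|,\ \|G_\alpha^\dagger\varphi\|\lesssim g\sqrt L\,\|W\varphi\|,\qquad
\|[X_\alpha,G_\alpha]\varphi\|\lesssim gL\|W\varphi\|
\end{gathered}
\end{equation}
\emph{for all $\varphi$. Then}
\begin{equation}\label{lemma}
\sum_{i\in I}\|Z_i\psi_t\|^2\lesssim\kappa mL(1+g|t|)^2,\qquad
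\sum_{i,j\in I}\mathcal C_{ij}(t)\lesssim\kappa^2m^2(1+g|t|)^4 .
\end{equation}

\emph{Proof.} Put $\rho=\sqrt{mL}\,(1+g|t|)$ and let $|s|\le|t|$. Since $W$ is conserved, Eq.~\eqref{hyp} gives $\big|\frac d{ds}\|Q^{1/2}\varphi_s\|^2\big|\lesssim g\sqrt{mL}\,\|Q^{1/2}\varphi_s\|\|W\varphi\|$. Therefore, for every $\varphi$,
\begin{equation}\label{drift}
\|Q^{1/2}\varphi_s\|\lesssim\|Q^{1/2}\varphi\|+\rho\|W\varphi\| .
\end{equation}
With Eq.~\eqref{init}, this yields $\|Q^{1/2}\psi_s\|\lesssim\rho$ and $\|Q^{1/2}W^2\psi_s\|\lesssim\rho$. The first claim follows.

For Hermitian $Y$ we have $\|WY\varphi\|^2=\langle Y\varphi,YW^2\varphi\rangle+\langle Y\varphi,[H,Y]\varphi\rangle$. Sum this over $Y=X_\alpha$ or over $Y=Z_i$, and use Cauchy--Schwarz and Eq.~\eqref{field}. The result is
\begin{equation}\label{WX}
\sum_\alpha\|WX_\alpha\psi_s\|^2\lesssim\rho^2,\qquad\sum_{i\in I}\|WZ_i\psi_s\|^2\lesssim\kappa\rho^2 .
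\end{equation}
Now write $\ii[H,Q]=\sum_\alpha\{(G_\alpha^\dagger+G_\alpha)X_\alpha+[X_\alpha,G_\alpha]\}$. Equation~\eqref{WX} gives $\|[H,Q]\psi_s\|\lesssim g\sqrt{mL}\,\rho$. Integrating the Heisenberg equation for $Q$, we find $\|Q\psi_s\|\lesssim\rho^2$.

Each $X_\alpha$ fails to commute with at most two $Z_i$, and these commutators have norm $\lesssim L$. Moreover $\sum_\alpha X_\alpha QX_\alpha=Q^2-\frac12\sum_\alpha[X_\alpha,[X_\alpha,Q]]$, and each double commutator has norm $\lesssim L^2$. Moving $X_\alpha$ through $Z_i$ therefore gives
\begin{equation}\label{QZ}
\sum_{i\in I}\|Q^{1/2}Z_i\psi_s\|^2\lesssim\kappa\sum_\alpha\|Q^{1/2}X_\alpha\psi_s\|^2+mL^2\lesssim\kappa\rho^4 .
\end{equation}
Finally take $(s,s')=(0,t)$ or $(t,0)$. By Eqs.~\eqref{drift}--\eqref{QZ},
\[
\sum_{i,j\in I}\|Z_j(s')Z_i(s)\psi\|^2\le\kappa\sum_{i\in I}\|Q^{1/2}e^{-\ii H(s'-s)}Z_i\psi_s\|^2\lesssim\kappa^2\rho^4 .
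\]
These are the two orderings in the commutator. \hfill$\square$

\medskip
\emph{Part (a).} Take $I=\{i,j\}$, and $X_\alpha=Z_\alpha$, $G_\alpha=\ii[H,Z_\alpha]$ for $\alpha\in I$. By Eq.~\eqref{field}, the Lemma applies with $\kappa=1$, $m\le2$ and $g=N^{-1/2}$. This proves Eqs.~\eqref{quartic} and~\eqref{var}.

\emph{Parts (b) and (c).} In case (c) define $j'=j+(N-1)/2$ modulo $N$. In both cases use Eq.~\eqref{pair} for all $N$ sites. Let the $X_\alpha$ be the $3N$ components of $\delta\bK_j=\bK_j-2L\cos\theta\,\hat z$, so that $Q$ is given by Eq.~\eqref{Q}. Since $\bD_j\cdot\bK_j=\bJ_j^2-\bJ_j'^2=0$,
\[
Z_j=\tfrac12(\delta K_j^z+D_j^z)=\tfrac12\delta K_j^z-\frac{\bD_j\cdot\delta\bK_j}{4L\cos\theta}.
\]
As $\|D_j^a\|\le2L$, we may take $\kappa=3/\cos^2\theta$. In case (b), $Q$ is conserved, so $g=0$ and Eq.~\eqref{frozen} follows.

In case (c), $Q$ differs from $\sum_j\bK_j^2$ by a conserved operator. Sites $j$ and $j'$ contribute $\frac12(f_j-f_{j'})K_j^-+\frac12(f_j+f_{j'})D_j^-$ to $\mathcal A$. Since $\bD_j$ is a vector operator with respect to $\bK_j$, we have $\ii[\bD_j,\bK_j^2]=2\bD_j\times\bK_j-2\ii\bD_j$. With $E_j=B\big((f_j+f_{j'})/2\big)$, it follows that
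\[
\ii[H,Q]=\sum_jE_j^\dagger\Big[2(\bD_j\times\delta\bK_j)^-+\ii(4L\cos\theta-2)D_j^-\Big]+\mathrm{h.c.}
\]
Let $\chi=\pi-\pi/N$. Both mode functions in Eq.~\eqref{two} obey $f(\phi+\chi)+f(\phi-\chi)=2\cos\chi\,f(\phi)$, so $\sum_jE_j^\dagger D_j^-=(1+\cos\chi)H$. The second term therefore cancels against its conjugate. Since $|f_j+f_{j'}|\le\pi/N$, Eq.~\eqref{field} shows that the first term has the form~\eqref{hyp} with $g=N^{-3/2}$. \hfill$\square$

\subsection*{The equatorial limit: proof of Theorem 2}

Let $\hbar=2/\sqrt{NL}$. Here $\bk_l=\hbar\bK_l$ and $\bn=\bJ_1/L$ are operators, and
\[
H=\frac14\sum_{j,l\le N/2}V_{jl}\,\bk_j^\perp\cdot\bk_l^\perp+\frac\hbar4\sum_{l\le N/2}V_{ll}k_l^z,\qquad t=2\tau/\hbar .
\]
The Heisenberg equations in $\tau$ are exactly Eqs.~\eqref{flow}, with products symmetrised and $\frac\hbar2V_{ll}\hat z$ added to $\bb_l$. The map $\delta O=\frac\ii\hbar[n^z(0),O]$ is a derivation. Hence $\delta\bk_l$ and $\delta\bn$ obey the linearised equations, with
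\[
\delta\bk_l(0)=\delta_{l1}\,\hat z\times\bn(0),\qquad\delta\bn(0)=\tfrac{N\hbar}4\,\hat z\times\bn(0).
\]
With the Hermitian operator $Y=\delta n^z(\tau)$, we have $(N/4L)^{p/2}\mathcal C^{(p)}=\langle|Y|^p\rangle$. Constants in this subsection are independent of $L$.

\emph{Uniform bounds.} Let $\Pi_r$ project on $\max_l\bk_l^2\le r^2$. It commutes with $H$ and with all $\bk_l(\tau)$, and $\|k_l^a\Pi_r\|\le r$. The vector operator $\bn(\tau)$ has components of norm one. It changes the spin quantum number of $\bK_1$ by at most one, and leaves the others fixed. It thus maps the range of $\Pi_r$ into that of $\Pi_{r+2\hbar}$. Gronwall's inequality, applied first to $\delta\bk_l\Pi_r$ and then to $\delta\bn\,\Pi_r$, gives $\|Y\Pi_r\|\le Ce^{C(r+1)\tau}$.

Equation~\eqref{count} gives $\langle(\bk_l^2)^q\rangle\le(Cq)^q$, so $\|(1-\Pi_r)\psi\|\le Ce^{-cr^2}$. Summing over the shells $\Pi_{r+1}-\Pi_r$, we find that every moment of $Y$ is bounded uniformly in $L$. It therefore suffices to prove that the distribution of $Y$ converges weakly. By the same tail bound, it suffices to do so in the vector $\Pi_r\psi$ for each fixed $r$.

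\emph{Polynomial approximation.} Replace each initial operator $O$ by $\Pi_{r+2}O\Pi_{r+2}$. The equations for $(\bk,\bn,\delta\bk,\delta\bn)$ become a polynomial differential equation in a matrix algebra, and its solution is bounded uniformly in $L$. Euler's scheme with $M$ steps therefore has error $O(1/M)$ in norm, uniformly in $L$. Both $Y$ and its Euler approximant $Y_M$ are at most quadratic in $\bn(0)$. For small $\hbar$, the replacement thus has no effect on the range of $\Pi_{r+1}$. We conclude that $\|(Y-Y_M)\Pi_{r+1}\|=O(1/M)$, where $Y_M$ is a fixed non-commutative polynomial in $\bk_l(0)$, $\bn(0)$ and $\hbar$. For each integer $q$ and small $\hbar$, this gives $\|(Y^q-Y_M^q)\Pi_r\|=O(1/M)$. The same polynomial at $\hbar=0$ approximates the classical derivative in Eq.~\eqref{limit}, because $\hat z\times\hat x=\hat y$.

\emph{Gaussian limit.} In the expansion leading to Eq.~\eqref{count}, only terms in which every atom occurs exactly twice survive as $L\to\infty$. Commutators are $O(\hbar)$. The variances of $K_l^x,K_l^y,K_l^z$ are $L\cos^2\theta$, $L$ and $L\sin^2\theta$, and their symmetrised covariances vanish. All mixed moments of $\bk_l(0)$ and $\bn(0)$ therefore converge to those of the classical initial distribution.

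It remains to insert $\Pi_r$, which is a function of the commuting operators $\bk_l^2$. Their limiting law has a density and exponential tails. It is thus determined by its moments, and polynomials are dense in its $L^2$ space with any polynomial weight. Summation over shells gives $\|Y_M^q\varphi\|\le C\|(1+\sum_l\bk_l^2)^{q'}\varphi\|$ for some $q'$. We may therefore replace $\Pi_r$ by a polynomial in the $\bk_l^2$, with an error that is arbitrarily small in the limit.

Letting $L\to\infty$ and then $M\to\infty$, all moments of $Y$ in $\Pi_r\psi$ converge to the classical moments restricted to $\max_l|\bk_l|\le r$. The classical variable is bounded there, so weak convergence follows. The same argument applies to $n^z(\tau)$ in place of $Y$. \hfill$\square$

\subsection*{Separable couplings: proof of Theorem 3(a)}

From now on all variables are classical. We solve Eq.~\eqref{flow} by the standard factorisation method~\cite{factor}, and then bound the number of oscillations of $n^z$ as a function of the initial data. The link between integrability and slow growth in the complex plane is in the spirit of Ref.~\cite{ahh}. Let $r$ bound the modulus of the initial data, and put $R=1+\tau r$.

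\emph{Factorisation.} We have $\bb_l=f_l\bb$ with $\bb=\sum_lf_l\bk_l^\perp$. Identify a vector $\mathbf a$ with the matrix $-\frac\ii2\mathbf a\cdot\boldsymbol\sigma$, so that cross products become commutators. The Lax matrix
\[
\Lambda(u,\tau)=u^2\sum_l\frac{uf_l\bk_l^\perp+f_l^2k_l^z\hat z}{u^2-f_l^2}
\]
obeys $\dot\Lambda=[u\bb,\Lambda]$. The transverse part of this equation is immediate, and the $z$ part follows from $\sum_lf_l\,\bb\times\bk_l^\perp=0$.

Define $U(u,\tau)$ by $\dot U=u\bb U$ and $U(u,0)=1$. It is entire in $u$, has determinant one, and equals $1$ at $u=0$. Moreover
\[
\Lambda(u,\tau)=U\Lambda(u,0)U^{-1},\qquad\bn(\tau)=U(f_1,\tau)\,\hat x\,U(f_1,\tau)^{-1}.
\]
Let $S(u)=e^{\tau\Lambda(u,0)}$ and $\Gamma=US^{-1}$. Then $\dot\Gamma=(u\bb-\Lambda)\Gamma$. The coefficient $u\bb-\Lambda$ is holomorphic for $|u|>1$, including $u=\infty$, and hence so are $\Gamma^{\pm1}$. The lengths $|\bk_l|$ are conserved, so $U^{\pm1}$ and $\Gamma^{\pm1}$ are bounded by $e^{CR}$ on $|u|=2$.

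Let $P$ project $L^2(\{|u|=2\};\mathbb C^2)$ on strictly positive powers of $u$, and write $T_S=PSP$ on the range of $P$. From $S=\Gamma^{-1}U$ we get $T_S=T_{\Gamma^{-1}}T_U$. Its inverse is $T_{U^{-1}}T_\Gamma$, which has norm at most $e^{CR}$. Running the flow to time $-\tau$ gives the same bound for the inverse of $T_{S^{-1}}$.

The columns of $U^{-1}-1$ lie in the range of $P$, and $P$ annihilates those of $SU^{-1}=\Gamma^{-1}$. Column by column, therefore,
\begin{equation}\label{fred}
(1-\mathcal K)(U^{-1}-1)=-T_{S^{-1}}PS,\qquad\mathcal K=1-T_{S^{-1}}T_S=PS^{-1}(1-P)SP .
\end{equation}
For real initial data we have just shown that $\|(1-\mathcal K)^{-1}\|\le e^{CR}$.

\emph{Determinants.} The matrix $S$ is an entire function of the initial data. For complex data of modulus at most $r$, we have $\|S^{\pm1}\|\le e^{CR}$ on $3/2\le|u|\le2$. The coefficient of $(u/2)^{-n}$ in $S$ is then at most $e^{CR}(3/4)^n$. Truncating the rows of the Hankel operator $(1-P)SP$ shows that the singular values of $\mathcal K$ obey $s_n\le e^{CR}(3/4)^{n/2}$. Hence $\prod_n(1+s_n)\le e^{CR^2}$.

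For trace-class $\mathcal K$, both $\mathcal D=\det(1-\mathcal K)$ and $\mathcal D\,(1-\mathcal K)^{-1}$ are entire in $\mathcal K$ and bounded by $\prod_n(1+s_n)$~\cite{gk}. Evaluation at $u=f_1$ is bounded on the range of $P$, and the entries of $U$ are linear in those of $U^{-1}$. Equation~\eqref{fred} thus gives
\begin{equation}
n^z(\tau)=\mathcal F/\mathcal D^2,\qquad|\mathcal F|,\ |\mathcal D|\le e^{CR^2},
\end{equation}
with $\mathcal F$ and $\mathcal D$ entire in the initial data. For real data, the same estimate applied to $1/\mathcal D=\det[1+(1-\mathcal K)^{-1}\mathcal K]$ gives $|\mathcal D|\ge e^{-CR^2}$.

\emph{Counting oscillations.} Fix all initial data except $\sigma=k_1^y(0)$. Take a real $\sigma_0$, and let $r$ bound the data on the disc $|\sigma-\sigma_0|\le1$. Apply Jensen's formula to $\mathcal F-y\mathcal D^2$ on this disc. For $y\in[-1,1]$, the number of solutions of $n^z=y$ with $|\sigma-\sigma_0|\le1/2$ is at most
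\[
CR^2+C\,\big|\log|n^z(\sigma_0)-y|\big| .
\]
The integral over $y$ of the number of real solutions is the total variation of $n^z$. Hence
\[
\int_{\sigma_0-1/2}^{\sigma_0+1/2}|\partial_\sigma n^z(\tau)|\,d\sigma\le C(1+\tau r)^2 .
\]
Sum over integers $\sigma_0$ and integrate over the other data, with the Gaussian weight. This gives Eq.~\eqref{slow}. \hfill$\square$

\subsection*{Fast growth: proof of Theorem 3(b) and (c)}

Gronwall's inequality gives $|\partial_\sigma n^z(\tau)|\le Ce^{C(r+1)\tau}$, and its Gaussian average is the upper bound in Eq.~\eqref{fast}. We turn to the lower bounds.

\emph{Step 1: rescaling.} Suppose that there are a bounded open set $\mathcal O$ in the $N$-dimensional space of initial data, and constants $T_0,h_0>0$, such that
\begin{equation}\label{goal}
\int_T^{T+T_0}ds\int_{\mathcal O}|\partial_\sigma n^z(s)|^p\ge e^{h_0T}\qquad\text{for all large }T .
\end{equation}
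Take $T=\epsilon\tau^2$, and choose $s\in[T,T+T_0]$ at which the inner integral is at least $e^{h_0T}/T_0$. If $(\bk(s),\bn(s))$ solves Eq.~\eqref{flow}, so does $(\mu\bk(\mu s),\bn(\mu s))$. Restricting the Gaussian average to $\mu\mathcal O$, with $\mu=s/\tau$, gives
\[
\Phi_p(\tau)\ge c\,\mu^{N-p}\exp(-C\mu^2+h_0\epsilon\tau^2).
\]
Since $\mu=\epsilon\tau+o(1)$, a small fixed $\epsilon$ gives Eq.~\eqref{fast}. It remains to prove Eq.~\eqref{goal}.

\emph{Step 2: a separatrix.} We work modulo rotations about $\hat z$, which do not affect $n^z$. The conserved energy is $h=\frac12\sum_{jl}V_{jl}\bk_j^\perp\cdot\bk_l^\perp$. Let $|\bk_1|=|\bk_2|=1$ and $k_1^z=-k_2^z=z$, with all other $\bk_l=0$. In terms of the relative azimuth $q$,
\[
h=(1-z^2)\,[a_-+V_{12}(1+\cos q)].
\]
Condition~\eqref{cond1} implies $a_->0$. So $(z,q)=(0,\pi)$ is a saddle, with energy $a_-$ and exponents $\pm\lambda$.

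Pass to a frame rotating about $\hat z$ with angular velocity $-zd$. There the ansatz $\bk_1=(x,y,z)$, $\bk_2=(x,-y,-z)$ is consistent, and the field on $\bk_1$ and $\bn$ is $(a_+x,a_-y,0)+d\,\bk_1$. Thus $\dot x=a_-yz$, $\dot y=-a_+xz$ and $\dot z=2V_{12}xy$. The saddle has the homoclinic loop
\begin{equation}\label{loop}
\bk_1(s)=(x_0\,\mathrm{sech}\,\lambda s,\,-\tanh\lambda s,\,z_0\,\mathrm{sech}\,\lambda s),\qquad
x_0=\sqrt{a_-/a_+},\quad z_0=\sqrt{2V_{12}/a_+}.
\end{equation}
Its two ends differ by a rotation through $\pi$. Its midpoint $s=0$, rotated through $\pi/2$, is the admissible initial condition $\bk_{1,2}=(0,x_0,\pm z_0)$.

\emph{Step 3: $n^z$ detects the loop.} For our initial data, $\bn$ remains a unit vector perpendicular to $\bk_1$. Let $w=V_{11}-V_{12}\ne0$. At the saddle $n^z=\sin(ws+\beta)$ for some phase $\beta$. On the loop, $\bk_1$ stays perpendicular to $\mathbf m=(z_0,0,-x_0)$, and the component of the field along $\bk_1$ is $a_-+d=w$. Hence $\bn=\mathbf m\cos(ws+\beta)+\bk_1\times\mathbf m\,\sin(ws+\beta)$, and
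\[
n^z=-x_0\cos(ws+\beta)+z_0\tanh(\lambda s)\sin(ws+\beta).
\]
This function is analytic and not periodic. The two compact families of functions, parametrised by $\beta$, are therefore at a positive distance $2\ell_0$ in $L^1[-1,1]$.

Now take two orbits on which all $\bk_l$ with $l\ge3$ are small. Suppose that during a time interval of length two, one is close enough to the saddle, and the other to the part $|s|\le1$ of the loop. By continuity, their functions $n^z$ differ by at least $\ell_0$ in $L^1$ on that interval. If their initial data are joined by a segment in the $\sigma$ direction, it follows that
\begin{equation}\label{detect}
\int_{\rm interval}ds\int_{\rm segment}d\sigma\,|\partial_\sigma n^z(s)|\ge\ell_0 .
\end{equation}

\emph{Step 4: the other pairs.} For $l\ge3$ write $\bk_l=\varepsilon_l\bs_l$ with $|\bs_l|=1$. Treat all lengths and $\sum_lk_l^z$ as parameters. The equations for $(z,q,\bs_3,\dots)$ are smooth at $\varepsilon_l=0$, where each $\bs_l$ simply rotates. The set $\mathcal S=\{\text{saddle}\}\times\prod_lS^2$ is then a compact invariant manifold, normally hyperbolic to all orders. By Fenichel's theorems~\cite{fenichel}, it persists for nearby parameters. So do its stable and unstable manifolds $W^{s,u}(\mathcal S)$ and their fibres, with any prescribed finite smoothness in points and parameters.

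At $\varepsilon_l=0$ and $\sum_lk_l^z=0$, the hypersurface $W^s(\mathcal S)$ is given near the midpoint of the loop by
\[
h-\tfrac12\big(V_{11}|\bk_1|^2+V_{22}|\bk_2|^2\big)+V_{12}|\bk_1||\bk_2|=0 .
\]
The $\sigma$ derivative of the left side at the midpoint is $2V_{12}x_0\ne0$. Hence all nearby segments in the $\sigma$ direction, with small $\varepsilon_l$, cross $W^s(\mathcal S)$ transversally.

\emph{Step 5: part (c).} Let $\mathcal O$ be a small open family of such segments. Near $\mathcal S$, a defining function $\xi$ of the local stable manifold obeys $\dot\xi/\xi\ge\lambda/2$. On each segment, the orbit of the crossing point converges to $\mathcal S$. Orbits starting on one side of it leave $\mathcal S$ again along the loop. They reach its midpoint at a time that depends continuously on $\sigma$ and diverges at the crossing point.

For large $T$, choose the orbit that arrives at time $T+1$. It starts within $Ce^{-\lambda T/2}$ of the crossing point. Equation~\eqref{detect} and H\"older's inequality give
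\[
\int_T^{T+2}ds\int d\sigma\,|\partial_\sigma n^z|^p\ge c\,e^{(p-1)\lambda T/2}.
\]
Integration over the segments proves Eq.~\eqref{goal} for $p>1$.

\emph{Step 6: a transverse homoclinic orbit.} We now assume Eq.~\eqref{cond2}. The idea of detecting chaos through a scattering problem along a loop goes back to work on saddle-centres~\cite{lerman}. Keep three pairs, with lengths $1,1,\varepsilon$ and $\sum_lk_l^z=0$, and write $\bs=\bs_3$. Along the loop, the field on $\bs$ in the rotating frame is
\begin{equation}
\bb_3(s)=\big((V_{13}+V_{23})x,\ (V_{13}-V_{23})y,\ zd\big)
=\lambda\big(\Omega\,\mathrm{sech}(\lambda s)\,\be-\Delta\tanh(\lambda s)\,\hat y\big),
\end{equation}
where $\be$ is a fixed unit vector perpendicular to $\hat y$.

Let $\be_\pm(s)$ be the solutions of $\dot\be_\pm=\bb_3\times\be_\pm$ that tend to $\hat y$ as $s\to\pm\infty$. This is the Demkov--Kunike two-level problem~\cite{dk}. Its exact solution gives the probability $\mathcal P$ of ending in the initial eigenstate of $\sigma^y$:
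\begin{equation}
\be_+\cdot\be_-=2\mathcal P-1,\qquad
\mathcal P=\frac{\cos^2\big(\frac\pi2\sqrt{\Omega^2-\Delta^2}\big)}{\cosh^2\big(\frac\pi2\Delta\big)} .
\end{equation}
Condition~\eqref{cond2} gives $0<\mathcal P<1$, also when the square root is imaginary. So $\be_+$ and $\be_-$ are not collinear.

The saddle is a critical point of the two-pair energy on $S^2\times S^2$. On the perturbed manifold $\mathcal S$, therefore, $(h-a_-)/\varepsilon=\pm\lambda\Delta s^y+O(\varepsilon)$ in the $C^1$ sense. The level $h=a_-$ of $\mathcal S$ is thus a periodic orbit $\gamma$, close to the circle $s^y=0$. It is hyperbolic within the three-dimensional energy surface.

Cut this surface at $q=0$, near the midpoint of the loop. There $\partial_zh\ne0$, so the section is a sphere parametrised by $\bs$. The manifolds $W^s(\gamma)$ and $W^u(\gamma)$ are the unions of the fibres over $\gamma$, and $\bs\cdot\be_\pm$ are conserved along the loop at $\varepsilon=0$. As $\varepsilon\to0$, their traces on the section therefore converge in $C^1$ to the great circles with poles $\be_+(0)$ and $\be_-(0)$. Distinct great circles cross transversally. Hence $\gamma$ has a transverse homoclinic orbit for all small $\varepsilon>0$.

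We also need $W^s(\gamma)$ to meet the space of initial data. Up to a rotation, that space contains the great circle $s^y=0$ of the section. The reflection $\mathcal R:y\mapsto-y$ gives $\be_-(s)=-\mathcal R\be_+(-s)$. If $\be_+(0)$ were $\pm\hat y$, then $\be_+$ and $\be_-$ would be collinear. So the circle $s^y=0$ crosses the limiting trace of $W^s(\gamma)$ transversally. For small $\varepsilon$ it therefore contains a point $k_*\in W^s(\gamma)$. We fix such an $\varepsilon$, small enough for Steps 3 and 4.

\emph{Step 7: part (b).} The Smale--Birkhoff construction~\cite{gh} provides a rectangle $|\xi|,|\eta|\le1$ in a section through $\gamma$, and two disjoint vertical strips $R_0,R_1$ in it. The flow returns each strip to the section within a time $T_1$. The image lies in $|\eta|<1$, and the two vertical sides land in $\xi<-1$ and $\xi>1$, one in each. Orbits from $R_0$, which contains the local stable manifold, stay near $\gamma$. Orbits from $R_1$ follow the homoclinic orbit once. Both neighbourhoods can be made as thin as Step 3 requires. This is the horseshoe.

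Call a path in the rectangle \emph{crossing} if it joins $\xi=-1$ to $\xi=1$. By the intermediate value theorem, each crossing path has two disjoint subpaths, one in each strip, that return as crossing paths.

This property uses only continuity and strict inequalities over a bounded time. Extend the section and the functions $\xi,\eta$ to the full system~\eqref{flow}. The property then persists for paths on which all lengths, $\sum_lk_l^z$ and $h$ are within a small $\delta$ of their values on $\gamma$. These quantities are conserved, so the property can be iterated indefinitely.

By Step 4, a short $\sigma$ segment through $k_*$ crosses $W^s(\mathcal S)$ transversally. Successive returns near $\gamma$ expand the distance from that hypersurface on both sides. After a finite time, part of the segment thus stretches from $\xi<-1$ to $\xi>1$ within $|\eta|<1$. By continuity, every segment in an open family $\mathcal O$ of parallel segments yields a crossing path by some common time $T_2$.

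Let $n=\lfloor(T-T_2)/T_1\rfloor$. Each segment contains $2^n$ disjoint subsegments that complete $n$ further returns by time $T$ and arrive as crossing paths. By nested compact intervals, each subsegment contains one point that afterwards always uses $R_0$, and another that always uses $R_1$. The first stays near the saddle. The second passes the midpoint of the loop in every time interval of length $2T_1$. Applying Eq.~\eqref{detect} to each subsegment gives
\[
\int_T^{T+2T_1+2}ds\int d\sigma\,|\partial_\sigma n^z(s)|\ge2^n\ell_0 .
\]
Integration over the segments proves Eq.~\eqref{goal} for $p=1$. \hfill$\square$

\end{document}
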